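\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathscr A}
\newcommand{\dd}{\,\textnormal d}
\newcommand{\dH}{\partial_{\mathsf H}}
\newcommand{\dV}{\partial_{\mathsf V}}
\newcommand{\onto}{\xrightarrow{\textnormal{\tiny onto}}}
\newcommand{\bydef}{\stackrel{\textnormal{def}}{=}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

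\title[Minimal Diffeomorphisms]{Minimal Diffeomorphisms\\ in Variable Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffeomorphism between Riemannian surfaces is minimal if its graph is a minimal surface. Bonsante and Schlenker proved that every quasisymmetric map of the circle has exactly one quasiconformal minimal Lagrangian extension to the hyperbolic plane. We settle the corresponding existence and uniqueness problem in variable negative curvature. Every homeomorphism between the ideal boundaries of two Hadamard surfaces of curvature at most $-1$ extends to a minimal diffeomorphism. If the curvatures are pinched and the boundary map is quasisymmetric, all such extensions are bi-Lipschitz. Uniqueness, however, is false. There may be an infinite-dimensional family of extensions, even between the universal covers of closed surfaces. Existence rests on a comparison of two harmonic maps along the horizontal and vertical trajectories of their Hopf differentials.
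\end{abstract}

\maketitle

\section{Introduction}

In this paper $\X$ and $\Y$ denote complete, simply connected, oriented smooth Riemannian surfaces of Gaussian curvature $K\le-1$. We call them \emph{pinched} if also $K\ge-b^2$ for some constant $b$. Adding the circles at infinity $\partial\X$ and $\partial\Y$ turns them into closed topological disks $\overline\X$ and $\overline\Y$. All homeomorphisms are understood to preserve orientation.

Let $f$ be a diffeomorphism of a bounded domain $\Omega\subset\X$ into $\Y$, with principal stretches $\lambda_1,\lambda_2$. The area of its graph in $\X\times\Y$ satisfies
\begin{equation}\label{eq:area}
\int_\Omega\sqrt{(1+\lambda_1\lambda_2)^2+(\lambda_1-\lambda_2)^2}\;\ge\;\abs{\Omega}+\abs{f(\Omega)}.
\end{equation}
The bound is attained only by conformal maps, and these are too few to match prescribed boundary values. The stationary points of the area are a substitute which, like conformality, makes no distinction between a map and its inverse.

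\begin{definition}
A diffeomorphism between domains of $\X$ and $\Y$ is \emph{minimal} if its graph has zero mean curvature in $\X\times\Y$. A \emph{minimal extension} of a homeomorphism $g\colon\partial\X\onto\partial\Y$ is a homeomorphism $f\colon\overline\X\onto\overline\Y$ which equals $g$ on $\partial\X$ and is a minimal diffeomorphism of $\X$ onto $\Y$.
\end{definition}

Minimal diffeomorphisms between closed hyperbolic surfaces were found by Labourie~\cite{La} and Schoen~\cite{Sc}. They preserve area, whence the name minimal Lagrangian maps. For the hyperbolic plane, after partial results in~\cite{AAW}, the following theorem was obtained in~\cite{BS}.

\begin{theorem}[Bonsante--Schlenker]\label{thm:BS}
Every quasisymmetric homeomorphism of the circle extends to a unique quasiconformal minimal Lagrangian diffeomorphism of the hyperbolic plane.
\end{theorem}

Its proof goes through maximal surfaces in anti-de Sitter space, and so depends on the curvature being constant. For general metrics, Markovi\'c~\cite{Ma2} proved that a homotopy class of maps between closed surfaces contains at most one minimal diffeomorphism. Sagman~\cite{Sa} proved uniqueness on the disk among quasiconformal minimal diffeomorphisms with integrable Hopf differential, and showed that for arbitrary metrics integrability cannot be dropped.

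One expects negative curvature to take the place of integrability. It does so for harmonic maps: Benoist and Hulin~\cite{BH1,BH2} extended the solution of the Schoen conjecture~\cite{Ma1} to pinched surfaces, with existence, uniqueness and injectivity intact. For minimal diffeomorphisms in variable negative curvature both existence and uniqueness have remained open, as recently pointed out by Sagman and \v Sari\'c~\cite{SS}.

We call $g\colon\partial\X\onto\partial\Y$ \emph{quasisymmetric} if it is the boundary map of a $\Lambda$-quasi-isometry $F\colon\X\to\Y$. Here $\Lambda$ bounds the multiplicative constant, the additive constant, and the distance from any point of $\Y$ to $F(\X)$. A pinched surface is conformally and bi-Lipschitz equivalent to the hyperbolic disk, and in that model this is the classical notion. In particular, the boundary map of a quasiconformal map between pinched surfaces is quasisymmetric.

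\begin{question}\label{qu:main}
Let $\X$ and $\Y$ be pinched. Does every quasisymmetric map $g\colon\partial\X\onto\partial\Y$ have a quasiconformal minimal extension? Is such an extension unique?
\end{question}

To obtain a minimal extension we need neither pinching nor quasisymmetry.

\begin{theorem}[Existence]\label{thm:ex}
Every homeomorphism $g\colon\partial\X\onto\partial\Y$ has a minimal extension.
\end{theorem}

The next result completes the affirmative answer to the first part of Question~\ref{qu:main}. It applies to all minimal extensions, however constructed.

\begin{theorem}[Lipschitz regularity]\label{thm:lip}
Suppose that $-b^2\le K\le-1$ on $\X$ and $\Y$, and that $g$ is the boundary map of a $\Lambda$-quasi-isometry. Then every minimal extension of $g$ is bi-Lipschitz, hence quasiconformal, with a constant depending only on $b$ and $\Lambda$.
\end{theorem}

Our approach comes from the work of Iwaniec and Onninen on monotone Hopf-harmonics~\cite{IO}. There a limit of homeomorphisms is studied in the horizontal and vertical directions of its Hopf differential $\varphi$. The vertical derivative is controlled by the Jacobian, the rest of the energy is carried by $\abs\varphi$, and injectivity is lost by squeezing vertical arcs to points.

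The two projections of a minimal graph have Hopf differentials $\varphi$ and $-\varphi$. Thus \emph{every trajectory is vertical for one of them}. It follows that the interaction of the two projections is bounded pointwise by their Jacobians (Lemma~\ref{lem:HV}). This bounds the local energy in terms of areas in $\X$ and $\Y$, with no integrability assumption on $\varphi$, and squeezing is then excluded by an argument of Heinz's type~\cite{He}. The other ingredient is a barrier (Lemma~\ref{lem:barrier}). It plays the part of the convex hull in Anderson's solution of the asymptotic Plateau problem~\cite{An}.

The second part of Question~\ref{qu:main} has a negative answer.

\begin{theorem}[Nonuniqueness]\label{thm:non}
There are two conformally equivalent real-analytic metrics of curvature at most $-1$ on a closed surface of genus three with the following property. If $\X$ and $\Y$ are the universal covers, then the identity $\X\to\Y$ belongs to an infinite-dimensional Banach manifold of bi-Lipschitz minimal diffeomorphisms $f\colon\X\onto\Y$, each of which satisfies
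\[
\dist(f(x),x)\to0\qquad\text{as }x\to\partial\X .
\]
In particular, all of them extend the same quasisymmetric map.
\end{theorem}

\emph{To sum up}, the existence and regularity statements of Theorem~\ref{thm:BS} are consequences of negative curvature, whereas its uniqueness statement is not.

\section{Prerequisites}

We collect what is needed about harmonic maps and about the geometry at infinity. The unit disk is denoted by $\D$, and geodesic disks by $B(x,r)$.

\subsection{Horizontal and vertical derivatives}
Let $h$ be an orientation-preserving local diffeomorphism of a planar domain into a surface with metric $\sigma\abs{\dd w}^2$. Put
\[
\alpha=\sqrt{\sigma(h)}\,\abs{h_z},\qquad \beta=\sqrt{\sigma(h)}\,\abs{h_{\bar z}},\qquad \varphi=\sigma(h)\,h_z\overline{h_{\bar z}} .
\]
The Jacobian is $J=\alpha^2-\beta^2>0$, and $\abs{Dh}^2=2\alpha^2+2\beta^2$. Let $\dH$ and $\dV$ be the unit derivatives in the directions in which the Hopf differential $\varphi\dd z^2$ is positive and negative, respectively. At a zero of $\varphi$ any two orthogonal directions will do. The vectors $\dH h$ and $\dV h$ are orthogonal, of lengths $\alpha+\beta$ and $\alpha-\beta$. Hence, as in~\cite[\S2]{IO},
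\begin{equation}\label{eq:HV}
\abs{\dH h}\,\abs{\dV h}=J,\qquad \abs{\dH h}^2-\abs{\dV h}^2=4\abs\varphi,\qquad \abs{\dV h}^2\le J .
\end{equation}

\begin{lemma}\label{lem:HV}
Let $h_1$ and $h_2$ be such maps into $\X$ and $\Y$, with Jacobians $J_1,J_2$ and Hopf differentials $\varphi$ and $-\varphi$. Then
\begin{equation}\label{eq:compare}
\abs{Dh_1}^2\le\abs{Dh_2}^2+2J_1 .
\end{equation}
Moreover, for functions $\eta$ on $\X$ and $q$ on $\Y$ we have, at points of differentiability,
\begin{equation}\label{eq:cross}
\abs{\langle\nabla(\eta\circ h_1),\nabla(q\circ h_2)\rangle}\le\abs{\nabla\eta}\,\abs{\nabla q}\,(J_1+J_2).
\end{equation}
\end{lemma}

\begin{proof}
Write $H_i=\abs{\dH h_i}$ and $V_i=\abs{\dV h_i}$, the directions being those of $\varphi$ for both maps. By~\eqref{eq:HV},
\[
H_iV_i=J_i,\qquad H_1^2-V_1^2=4\abs\varphi=V_2^2-H_2^2 .
\]
Thus $\abs{Dh_1}^2=4\abs\varphi+2V_1^2\le\abs{Dh_2}^2+2J_1$. Also $H_1^2-V_2^2=V_1^2-H_2^2$, so that $H_1-V_2$ and $V_1-H_2$ have the same sign. Therefore
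\[
J_1+J_2-(H_1H_2+V_1V_2)=(H_1-V_2)(V_1-H_2)\ge0 .
\]
Expanding the inner product in the frame $\dH,\dV$ gives~\eqref{eq:cross}.
\end{proof}

\subsection{Harmonic maps}
The graph of a diffeomorphism is minimal exactly when its two projections are harmonic for the induced conformal structure. Their Hopf differentials add up to zero, because the inclusion of the graph is conformal. So Lemma~\ref{lem:HV} applies to them.

If $h$ is harmonic and $q$ is a smooth function on the target, then $\Delta(q\circ h)$ is the trace of $h^*\Hess q$. When the target is nonpositively curved, $\abs{Dh}^2$ is subharmonic. For a harmonic local diffeomorphism as above we have the Bochner formulas~\cite{SY}
\begin{equation}\label{eq:bochner}
\Delta\log\alpha=-K(h)J,\qquad \Delta\log\beta=K(h)J,
\end{equation}
the latter on the set where $\beta>0$.

The bounded version of Theorem~\ref{thm:ex} is a combination of two classical results.

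\begin{lemma}\label{lem:plateau}
Let $B_1\subset\X$ and $B_2\subset\Y$ be geodesic disks. Every diffeomorphism $\partial B_1\onto\partial B_2$ extends to a homeomorphism $\overline{B_1}\onto\overline{B_2}$ which is a minimal diffeomorphism inside.
\end{lemma}

\begin{proof}
The graph of the boundary map is a smooth Jordan curve. Morrey's solution of the Plateau problem~\cite{Mo} gives a continuous map $(h_1,h_2)\colon\overline\D\to\X\times\Y$, harmonic and weakly conformal in $\D$, which takes $\partial\D$ homeomorphically onto this curve. The geometry at infinity plays no role here, since the nearest point retraction onto the compact convex set $\overline{B_1}\times\overline{B_2}$ does not increase energy.

Each $h_i$ is harmonic and maps $\partial\D$ homeomorphically onto the convex curve $\partial B_i$. By the Rad\'o--Kneser--Choquet theorem for nonpositively curved targets (\cite{SY}, \cite[Chapter~5]{Jo}), such a map is a diffeomorphism of $\D$ onto $B_i$. The required extension is $h_2\circ h_1^{-1}$.
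\end{proof}

\subsection{Half-planes}
Let $I\subset\partial\X$ be a closed arc with distinct endpoints. The geodesic joining them bounds a closed convex \emph{half-plane} $\mathbb H(I)$ whose ideal boundary is $I$. The same notation is used in $\Y$. The following facts are standard for $K\le-1$; see~\cite{BrH}.

The set $\mathbb H(I)\cup I$ is a neighborhood in $\overline\X$ of each interior point of $I$. The distance $u(x)=\dist(x,\mathbb H(I))$ tends to infinity when $x$ tends to a point of $\partial\X\setminus I$. It also tends to infinity when $x$ is fixed and $I$ shrinks to a point. Outside $\mathbb H(I)$ the function $u$ is smooth, and Riccati comparison gives
\begin{equation}\label{eq:hess}
\Hess u\,(e,e)\ge\tanh u\cdot\big(\abs e^2-\langle\nabla u,e\rangle^2\big).
\end{equation}

\section{Proofs of Theorems~\ref{thm:ex} and~\ref{thm:lip}}

\subsection{A barrier}
For half-planes $A\subset\X$ and $B\subset\Y$, the set $(A\times\Y)\cup(\X\times B)$ is far from convex. It nevertheless confines minimal surfaces, up to a universal error.

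\begin{lemma}\label{lem:barrier}
Let $\Omega\subset\X$ be a bounded domain and let $f\colon\overline\Omega\to\Y$ be continuous, and smooth with minimal graph over $\Omega$. Suppose that each $x\in\partial\Omega$ satisfies $x\in A$ or $f(x)\in B$. Then
\[
\min\{\dist(x,A),\,\dist(f(x),B)\}<4\qquad\text{for all }x\in\overline\Omega .
\]
\end{lemma}

\begin{proof}
Regard $u=\dist(x,A)$ and $v=\dist(f(x),B)$ as functions on the graph with its induced metric. Both are $1$-Lipschitz. Put
\[
p=e^{-u/3},\qquad q=e^{-v/3},\qquad \Psi=p+q .
\]
On the boundary $\Psi\ge1$. We claim that $\Psi\ge e^{-1/3}$ everywhere. This gives $\min\{u,v\}\le1+3\log2<4$.

Otherwise $\Psi$ has an interior minimum at which $u>1$ and $v>1$. At this point $p\nabla u=-q\nabla v$. With $m=\min\{p,q\}$ we get $p\abs{\nabla u}=q\abs{\nabla v}\le m$, and so
\[
p\abs{\nabla u}^2+q\abs{\nabla v}^2\le2m .
\]
Since the two gradients are linearly dependent, there is a unit tangent vector $(e_1,e_2)$ of the graph orthogonal to both. The graph is minimal and the ambient Hessians of $u$ and $v$ are nonnegative. Hence~\eqref{eq:hess} yields $\Delta u\ge\abs{e_1}^2\tanh1$ and $\Delta v\ge\abs{e_2}^2\tanh1$. As $\abs{e_1}^2+\abs{e_2}^2=1$,
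\[
\Delta\Psi=\frac{p\abs{\nabla u}^2+q\abs{\nabla v}^2}{9}-\frac{p\,\Delta u+q\,\Delta v}{3}\le\frac m3\Big(\frac23-\tanh1\Big)<0 .
\]
This is impossible at a minimum.
\end{proof}

\subsection{No squeezing}
We next show that coarse information on the position of a minimal diffeomorphism controls its derivative.

\begin{proposition}\label{pro:local}
Let $R\ge2$ and let $f$ be a minimal diffeomorphism defined near $\overline{B(x,R+1)}$. Put $y=f(x)$ and suppose that
\begin{equation}\label{eq:coarse}
B(y,1)\subset f\big(B(x,R-1)\big),\qquad f\big(B(x,R+1)\big)\subset B(y,R').
\end{equation}
Suppose also that $K\ge-b^2$ on $B(x,R+1)$ and on $B(y,R')$. Let $h=(h_1,h_2)$ be a positively oriented conformal parametrization by $\D$ of the graph over $B(x,R)$, with $h(0)=(x,y)$. Then
\[
\int_\D\abs{Dh}^2\le C,\qquad\abs{Dh(0)}\le C,\qquad J_i(0)\ge\frac1C\quad(i=1,2),
\]
where $C=C(R,R',b)$. Consequently $Df(x)$ and its inverse are bounded in terms of $R$, $R'$ and $b$.
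\end{proposition}

\begin{proof}
All constants below depend only on $R$, $R'$ and $b$.

\smallskip\noindent\textbf{Step 1. The energy.} We integrate over the graph above $B(x,R+1)$ and still write $h_1,h_2$ for its projections. The integrals are conformally invariant. Let $\eta\ge0$ be a $1$-Lipschitz function on $\X$ which equals $1$ on $B(x,R)$ and vanishes outside $B(x,R+1)$. Let $q=\frac12\dist(\cdot,y)^2$. Then $\Delta(q\circ h_2)\ge\abs{Dh_2}^2$, and $\abs{\nabla q}\le R'$ on $B(y,R')$. Integration by parts and~\eqref{eq:cross} give
\[
\begin{split}
\int\eta(h_1)\abs{Dh_2}^2&\le-\int\langle\nabla(\eta\circ h_1),\nabla(q\circ h_2)\rangle\le R'\int(J_1+J_2)\\
&\le R'\big(\abs{B(x,R+1)}+\abs{B(y,R')}\big)\le C .
\end{split}
\]
Here we used the injectivity of both projections. In view of~\eqref{eq:compare}, $\int_\D\abs{Dh}^2\le C$. By subharmonicity,
\begin{equation}\label{eq:grad}
\abs{Dh(z)}\le\frac{C}{1-\abs z},\qquad z\in\D .
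\end{equation}

\smallskip\noindent\textbf{Step 2. The Jacobians in the mean.} The continuum $E=h_1^{-1}\big(\overline{B(x,R-1)}\big)$ contains $0$. The function $\max\{0,\dist(h_1,x)-R+1\}$ vanishes on $E$, tends to $1$ at $\partial\D$, and has Dirichlet integral at most $C$. By Gr\"otzsch's theorem, the capacity in $\D$ of a continuum joining $0$ to the circle $\abs z=r$ tends to infinity as $r\to1$. Hence $E\subset\{\abs z\le r_\circ\}$ with $r_\circ=r_\circ(R,R',b)<1$. By~\eqref{eq:coarse} each $h_i(E)$ contains a geodesic disk of radius $1$, so
\begin{equation}\label{eq:mean}
\int_{\abs z\le r_\circ}J_i\ge\pi,\qquad i=1,2 .
\end{equation}

\smallskip\noindent\textbf{Step 3. The Jacobians at the origin.} Let $\alpha,\beta,J$ refer to either $h_1$ or $h_2$. We work in the disk $\abs z<(1+r_\circ)/2$, where $\alpha\le C_1$ by~\eqref{eq:grad}. The function $\log(C_1/\alpha)$ is nonnegative, and its Laplacian is bounded by~\eqref{eq:bochner}. By~\eqref{eq:mean} there is a point with $\abs z\le r_\circ$ at which $\alpha^2\ge J\ge1$. Harnack's inequality therefore gives $\alpha(0)\ge1/C$.

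Now consider the smooth function $s=\beta^2/\alpha^2\in[0,1)$. Where $s>0$ we have $\Delta s\ge s\,\Delta\log s=4K(h)Js$, and at the zeros of $s$ we have $\Delta s\ge0$. Thus $\tau=1-s=J/\alpha^2$ is positive and satisfies
\[
\Delta\tau\le4b^2J\le C\tau .
\]
Its circular means $\bar\tau(r)$ obey
\[
\bar\tau(r)\le\tau(0)+C\int_0^r t\log\frac rt\;\bar\tau(t)\dd t\le\tau(0)+C\int_0^r\bar\tau(t)\dd t ,
\]
and so $\bar\tau(r)\le e^C\tau(0)$ by Gronwall's lemma. Since $J\le C_1^2\tau$, inequality~\eqref{eq:mean} forces $\tau(0)\ge1/C$. Hence $J(0)=\alpha(0)^2\tau(0)\ge1/C$.

Finally, $Df(x)=Dh_2(0)\,Dh_1(0)^{-1}$.
\end{proof}

\subsection{Existence, proof of Theorem~\ref{thm:ex}}
Fix $x_\circ\in\X$ and $y_\circ\in\Y$, and identify the ideal boundaries with the unit tangent circles at these points. Choose diffeomorphisms $g_n$ between these circles which converge uniformly to $g$. Lemma~\ref{lem:plateau} provides minimal diffeomorphisms
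\[
f_n\colon B(x_\circ,n)\onto B(y_\circ,n),\qquad f_n\big(\exp_{x_\circ}(n\theta)\big)=\exp_{y_\circ}\big(ng_n(\theta)\big).
\]
The boundary curves of their graphs converge in $\overline\X\times\overline\Y$ to the graph of $g$.

\begin{lemma}\label{lem:infinity}
Suppose that $(x_n,f_n(x_n))\to(x,y)\in\overline\X\times\overline\Y$ along a subsequence. If one of $x,y$ is an ideal point, then both are, and $y=g(x)$.
\end{lemma}

\begin{proof}
The roles of $\X$ and $\Y$ are symmetric, so we may assume that $y\in\partial\Y$. Suppose that $x\ne\xi\bydef g^{-1}(y)$. Take an arc $I$ with $\xi$ in its interior, so short that $\dist(x_n,\mathbb H(I))>4$ for large $n$. Then take an arc $I'\subset\partial\Y\setminus\{y\}$ so long that the interiors of $I$ and $g^{-1}(I')$ cover $\partial\X$.

For large $n$ the map $f_n$ satisfies the hypothesis of Lemma~\ref{lem:barrier} with $A=\mathbb H(I)$ and $B=\mathbb H(I')$. Hence $\dist(f_n(x_n),B)<4$. This contradicts $f_n(x_n)\to y\notin I'$.
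\end{proof}

By this lemma the maps $f_n$ and $f_n^{-1}$ are uniformly bounded on each compact set, for large $n$. So when $x$ ranges over a compact set and $n$ is large, the hypotheses of Proposition~\ref{pro:local} hold for $f_n$ with fixed $R$, $R'$ and $b$. The same is true of the inverses. Both sequences are thus locally uniformly Lipschitz. Along a subsequence they converge locally uniformly to a homeomorphism $f\colon\X\onto\Y$ and to its inverse.

Fix $x\in\X$ and let $h^n\colon\D\to\X\times\Y$ be the parametrizations in Proposition~\ref{pro:local}. They are harmonic, have values in a fixed compact set, and satisfy~\eqref{eq:grad}. By elliptic regularity a subsequence converges smoothly on compact sets to a weakly conformal harmonic map $(h_1,h_2)$. We have $h_1(0)=x$ and $f\circ h_1=h_2$, and both Jacobians are positive at $0$. Thus $f$ is a minimal diffeomorphism near $x$, and hence in all of $\X$.

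Lastly, let $x_k\to\xi\in\partial\X$. Choose $n_1<n_2<\cdots$ with $\dist(f_{n_k}(x_k),f(x_k))\le1$. Lemma~\ref{lem:infinity} shows that $f(x_k)\to g(\xi)$. So $f$ and $g$ together form a continuous bijection between the compact spaces $\overline\X$ and $\overline\Y$. This is the required extension. \qed

\subsection{Lipschitz regularity, proof of Theorem~\ref{thm:lip}}
Let $f$ be a minimal extension of $g$, and $F$ a $\Lambda$-quasi-isometry with boundary map $g$. We show that
\begin{equation}\label{eq:close}
\dist(f(x),F(x))\le C(\Lambda),\qquad x\in\X .
\end{equation}
Given $x$, pick $x'$ with $\dist(F(x'),f(x))\le\Lambda$. It suffices to bound $\dist(x,x')$, which we may assume to exceed $6$.

Draw the geodesics perpendicular to the segment $[x,x']$ at distances $5$ and $6$ from $x$. Let $A$ be the half-plane bounded by the first which does not contain $x$. Let $\mathbb H(I)$ be the half-plane bounded by the second which contains $x$, and put $B=\mathbb H(g(I))$. The two geodesics have no common endpoint, so the interiors of $I$ and of the ideal arc of $A$ cover $\partial\X$. Since $f$ is continuous on $\overline\X$, Lemma~\ref{lem:barrier} applies on all large geodesic disks. As $\dist(x,A)=5$, it yields $\dist(f(x),B)<4$.

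Every point of $B$ lies on a geodesic with both ends in $g(I)$; for instance, on the one issuing from an endpoint of $g(I)$. By the stability of quasi-geodesics~\cite[III.H.1.7]{BrH}, $B$ lies within distance $C(\Lambda)$ of $F(\mathbb H(I))$. Therefore
\[
\dist(x,x')-6=\dist(x',\mathbb H(I))\le C(\Lambda),
\]
which proves~\eqref{eq:close}.

The bijection $f$ is thus a quasi-isometry with constants depending only on $\Lambda$. So~\eqref{eq:coarse} holds at every point, with $R$ and $R'$ depending only on $\Lambda$. Proposition~\ref{pro:local} bounds $Df$ and $Df^{-1}$ uniformly. \qed

\section{An example, proof of Theorem~\ref{thm:non}}

We shall construct two conformal metrics on $\D$ for which the linearized minimal graph equation at the identity is surjective and has an infinite-dimensional kernel. The implicit function theorem will then produce the solutions.

\subsection{Setting and notation}
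Write $\rho(z)=1-\abs z^2$, and let $\dd A$ be Euclidean area. We use the Forelli--Rudin estimate~\cite[Theorem~1.7]{HKZ},
\begin{equation}\label{eq:FR}
\int_\D\frac{\rho(\zeta)^a\dd A(\zeta)}{\abs{1-z\bar\zeta}^{2+a+c}}\le C\rho(z)^{-c},\qquad a>-1,\quad c>0 .
\end{equation}
It remains valid if one factor $\abs{1-z\bar\zeta}$ is replaced by $\abs{z-\zeta}$; treat the disk $\abs{\zeta-z}<\rho(z)/4$ separately. It also holds with $\dd A$ replaced by $\sum\rho(p)^2\delta_p$, where $p$ runs over a hyperbolically separated set and $\delta_p$ is the Dirac mass.

Let $\A$ be the Banach space of holomorphic functions on $\D$ with norm $\norm\chi=\sup\rho^{7/4}\abs\chi$. We need two classical operators,
\[
\mathcal P F(z)=\int_\D\frac{F(\zeta)\dd A}{(1-z\bar\zeta)^4},\qquad
\mathcal KF(z)=\frac1\pi\int_\D\frac{F(\zeta)}{z-\zeta}\,\frac{\rho(\zeta)^3\dd A}{(1-z\bar\zeta)^3}.
\]
By~\eqref{eq:FR}, $\abs F\le\rho^{1/4}$ implies $\norm{\mathcal PF}\le C$. The reproducing formula~\cite[\S1.1]{HKZ} reads
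\begin{equation}\label{eq:reproduce}
\mathcal P\big(\tfrac3\pi\rho^2\psi\big)=\psi,\qquad\psi\in\A .
\end{equation}
The kernel of $\mathcal K$ differs from the Cauchy kernel by a function holomorphic in $z$. Hence, for $1<s\le3$,
\begin{equation}\label{eq:dbar}
\abs F\le\rho^{-s}\quad\Longrightarrow\quad(\mathcal KF)_{\bar z}=F,\quad\abs{\mathcal KF}\le C\rho^{1-s}.
\end{equation}

The next lemma is a weighted form of Ahlfors' description of infinitesimally trivial Beltrami coefficients~\cite{Ah}.

\begin{lemma}\label{lem:ahlfors}
If $\abs\mu\le\rho^{1/4}$ and $\mathcal P\bar\mu=0$, then the Cauchy transform $V$ of $\mu$ satisfies $V_{\bar z}=\mu$ and $\abs V\le C\rho^{5/4}$ in $\D$.
\end{lemma}

\begin{proof}
The hypothesis says that $\int\mu\,\zeta^n\dd A=0$ for all $n\ge0$. We may therefore change the Cauchy kernel by any function of $\zeta$ holomorphic near $\overline\D$, and obtain
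\[
V(z)=\frac1\pi\int_\D\frac{\mu(\zeta)}{z-\zeta}\,\frac{\rho(z)^3\dd A}{(1-\bar z\zeta)^3}.
\]
Now apply~\eqref{eq:FR} with $a=1/4$ and $c=7/4$.
\end{proof}

\subsection{The metrics}
Let $S=\D/\Gamma$ be a closed hyperbolic surface of genus three; its area is $8\pi$. Choose two disjoint triples of points of $S$. Let $Z_1,Z_2\subset\D$ be their preimages and $Z=Z_1\cup Z_2$. On $S$ we solve
\[
\Delta_S\log w_i=4\pi\sum_{p\in Z_i/\Gamma}\delta_p-\frac32,\qquad i=1,2,
\]
which is possible because the right side has integral zero. The hyperbolic Laplacian of $\log\rho$ equals $-1$. Hence, after lifting to $\D$,
\[
w_i=\abs{G_i}^2\rho^{3/2},
\]
where $G_i$ is holomorphic, with simple zeros exactly on $Z_i$.

Put $G=G_1G_2$. The function $\abs G\rho^{3/2}=\sqrt{w_1w_2}$ is $\Gamma$-invariant and $S$ is compact. Thus, for $z\in\D$ and $p\in Z$,
\begin{equation}\label{eq:G}
\abs{G(z)}\le C\rho(z)^{-3/2}\,\Big|\frac{z-p}{1-\bar pz}\Big|,\qquad\frac1{\abs{G'(p)}}\le C\rho(p)^{5/2}.
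\end{equation}

For a small $t>0$, to be fixed later, consider the metrics $\sigma_i\abs{\dd z}^2$ with
\[
\sigma_i\bydef(w_i+t)\rho^{-2}=\rho^{-1/2}\big(\abs{G_i}^2+t\rho^{-3/2}\big).
\]
They are real-analytic and $\Gamma$-invariant. The last factor is a sum of log-subharmonic functions, so it is log-subharmonic, while $\Delta\log\rho^{-1/2}>0$. Both metrics therefore have strictly negative curvature. Multiplying them by the same small constant achieves $K\le-1$ and does not affect minimality, so we ignore this normalization.

Let $\X=(\D,\sigma_1)$ and $\Y=(\D,\sigma_2)$, and define $\sigma$ by
\[
\frac1\sigma=\frac1{\sigma_1}+\frac1{\sigma_2}.
\]
For fixed $t$, all three densities are comparable to $\rho^{-2}$.

\subsection{An operator on quadratic differentials}

\begin{proposition}\label{pro:T}
For small $t$, the operator $\chi\mapsto\mathcal P(\chi/\sigma)$ on $\A$ has a bounded right inverse and an infinite-dimensional kernel.
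\end{proposition}

\begin{proof}
After division by $\log(1/t)$ the operator becomes
\[
T_t\chi(z)=\int_\D\frac{\rho(\zeta)^4\chi(\zeta)}{(1-z\bar\zeta)^4}\dd\nu_t(\zeta),\qquad
\dd\nu_t=\frac{1}{\log(1/t)}\sum_{i=1}^2\frac{1}{w_i+t}\,\frac{\dd A}{\rho^2}.
\]
The measures $\nu_t$ are $\Gamma$-invariant. Near $p\in Z_i$ the function $w_i$ is asymptotic to a positive multiple of $\abs{\zeta-p}^2$. Hence, as $t\to0$, they converge weakly on compact sets to
\[
\nu_0=\sum_{p\in Z}c_p\,\delta_p ,
\]
where the weights $c_p$ are positive and $\Gamma$-invariant. Define $T_0$ by the same formula with $\nu_0$.

\smallskip\noindent\textbf{Step 1. $T_t\to T_0$ in norm.} Choose $\theta\in\mathscr C_0^\infty(\D)$ with $\sum_{\gamma\in\Gamma}\theta\circ\gamma=1$. By weak convergence and the Arzel\`a--Ascoli theorem there are $\varepsilon_t\to0$ such that
\[
\Big|\int\theta k\dd(\nu_t-\nu_0)\Big|\le\varepsilon_t\norm{\theta k}_{\mathscr C^1}\qquad\text{for all smooth }k .
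\]
Let $\norm\chi\le1$, fix $z$, and put $k(\zeta)=\rho(\zeta)^4\chi(\zeta)(1-z\bar\zeta)^{-4}$. Cauchy's estimate gives $\abs k+\rho\abs{\nabla k}\le C\rho^{9/4}\abs{1-z\bar\zeta}^{-4}$. By invariance of the measures and~\eqref{eq:FR},
\[
\begin{split}
\abs{(T_t-T_0)\chi(z)}&\le\sum_{\gamma\in\Gamma}\Big|\int\theta\,(k\circ\gamma)\dd(\nu_t-\nu_0)\Big|\\
&\le C\varepsilon_t\sum_{p\in\Gamma(0)}\frac{\rho(p)^{9/4}}{\abs{1-z\bar p}^4}\le C\varepsilon_t\,\rho(z)^{-7/4}.
\end{split}
\]

\smallskip\noindent\textbf{Step 2. $T_0$ has a bounded right inverse.} Let $\psi\in\A$ with $\norm\psi\le1$. Put $\mu=\frac3\pi\rho^2\bar\psi$ and $W=\mathcal K(G\mu)$. Since $\abs{G\mu}\le C\rho^{-5/4}$, we get $\abs W\le C\rho^{-1/4}$ from~\eqref{eq:dbar}. In the sense of distributions,
\[
\Big(\frac WG\Big)_{\bar\zeta}=\mu+\sum_{p\in Z}r_p\,\delta_p,\qquad r_p=\frac{\pi W(p)}{G'(p)},\qquad\abs{r_p}\le C\rho(p)^{9/4}.
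\]

Test this equation with $(1-\bar z\zeta)^{-4}$ times a cut-off function which falls from $1$ to $0$ across the annulus $\epsilon<\rho<2\epsilon$. We have $\abs{W/G}\le C\rho^{5/4}(w_1w_2)^{-1/2}$, and $(w_1w_2)^{-1/2}$ is integrable on $S$. So the integral of $\abs{W/G}$ over the annulus is $O(\epsilon^{9/4})$, while the gradient of the cut-off is $O(1/\epsilon)$. The left side therefore contributes nothing as $\epsilon\to0$. Taking complex conjugates and using~\eqref{eq:reproduce}, we find
\[
\psi(z)=-\sum_{p\in Z}\frac{\overline{r_p}}{(1-z\bar p)^4}.
\]

Thus $T_0\chi=\psi$ as soon as $\chi(p)=a_p\bydef-\overline{r_p}\,c_p^{-1}\rho(p)^{-4}$ for all $p\in Z$. Here $\abs{a_p}\le C\rho(p)^{-7/4}$. These values are taken by the Lagrange series
\[
\chi(z)=\sum_{p\in Z}a_p\,\frac{G(z)}{G'(p)(z-p)}\,\frac{\rho(p)}{1-\bar pz}.
\]
By~\eqref{eq:G}, and by~\eqref{eq:FR} with $a=-1/4$ and $c=1/4$, the series converges locally uniformly and
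\[
\abs{\chi(z)}\le C\rho(z)^{-3/2}\sum_{p\in Z}\frac{\rho(p)^{7/4}}{\abs{1-\bar pz}^2}\le C\rho(z)^{-7/4}.
\]
So $\psi\mapsto\chi$ is a bounded linear operator $Q$ on $\A$ with $T_0Q=\mathrm{id}$.

\smallskip\noindent\textbf{Step 3. Conclusion.} The kernel of $T_0$ contains the product of $G$ with any polynomial, so it is infinite-dimensional. By Step~1, $T_tQ$ is invertible for small $t$. Then $Q(T_tQ)^{-1}$ is a right inverse of $T_t$. Both $\ker T_t$ and $\ker T_0$ are complements of the range of $Q$, so they are isomorphic.
\end{proof}

From now on $t$ is fixed as in Proposition~\ref{pro:T}.

\subsection{The minimal graph equation}
We look for minimal diffeomorphisms of the form $f(z)=z+V(z)$. Let $\mathscr C^k_s$ be the Banach space of complex functions on $\D$ with finite norm
\[
\sup_{z\in\D}\;\rho(z)^{-s}\,\big\|\zeta\mapsto V(z+\rho(z)\zeta)\big\|_{\mathscr C^{k,1/2}(\abs\zeta\le1/4)} .
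\]
By~\eqref{eq:area} the area of the graph of $f$ has density
\[
\sqrt{\big[\sigma_1+\sigma_2(f)(\abs{f_z}^2-\abs{f_{\bar z}}^2)\big]^2+4\sigma_1\sigma_2(f)\abs{f_{\bar z}}^2}\;.
\]
The expression in square brackets is a null Lagrangian. The density exceeds it by $2\sigma\abs{V_{\bar z}}^2$, up to terms of third order in $(V,DV)$. Hence the Euler--Lagrange operator $\mathcal N$, multiplied by a suitable constant, satisfies
\[
\mathcal N(0)=0,\qquad \mathcal N'(0)V=\mathcal LV\bydef(\sigma V_{\bar z})_z .
\]

We claim that $\mathcal N$ is a smooth map from a neighborhood of $0$ in $\mathscr C^2_{5/4}$ into $\mathscr C^0_{-11/4}$. Indeed, fix $z$, and put $r=\rho(z)$ and $v(\zeta)=V(z+r\zeta)/r$. By $\Gamma$-invariance, the rescaled densities $r^2\sigma_i(z+r\zeta)$ are bounded below and have bounded derivatives of all orders for $\abs\zeta\le1/3$, uniformly in $z$. So $r^3\mathcal N(V)(z+r\zeta)$ is a function of $(\zeta,v,Dv,D^2v)$ which, for small $v$, is smooth uniformly in $z$ and vanishes when $v=0$. In these variables both norms carry the same weight $r^{-1/4}\ge1$, and the claim follows.

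\begin{lemma}\label{lem:L}
The operator $\mathcal L\colon\mathscr C^2_{5/4}\to\mathscr C^0_{-11/4}$ has a bounded right inverse and an infinite-dimensional kernel.
\end{lemma}

\begin{proof}
Let $F\in\mathscr C^0_{-11/4}$ have norm at most $1$, and put $\psi_\circ=\mathcal K\overline F$. By~\eqref{eq:dbar}, $\abs{\psi_\circ}\le C\rho^{-7/4}$, and so $\mathcal P(\psi_\circ/\sigma)\in\A$. Proposition~\ref{pro:T} provides $\chi\in\A$, depending real-linearly and boundedly on $F$, such that $\psi=\psi_\circ+\chi$ satisfies $\mathcal P(\psi/\sigma)=0$.

Lemma~\ref{lem:ahlfors}, applied to $\mu=\bar\psi/\sigma$, gives $V$ with $\sigma V_{\bar z}=\bar\psi$ and $\abs V\le C\rho^{5/4}$. Then $\mathcal LV=\overline{\psi_{\bar z}}=F$. The principal part of $\mathcal L$ is $\frac\sigma4\Delta$. Interior Schauder estimates in the rescaled disks therefore bound $V$ in $\mathscr C^2_{5/4}$. This is the right inverse.

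Now take $F=0$, and for $\psi$ take any element of the kernel in Proposition~\ref{pro:T}. The same construction gives $V\in\ker\mathcal L$. The correspondence is injective, since $\bar\psi=\sigma V_{\bar z}$.
\end{proof}

By the implicit function theorem, the small solutions $V\in\mathscr C^2_{5/4}$ of $\mathcal N(V)=0$ form a Banach manifold modeled on $\ker\mathcal L$. They are smooth by elliptic regularity. If the norm of $V$ is $\epsilon$, then
\[
\abs V\le\epsilon\rho^{5/4},\qquad\abs{DV}\le C\epsilon\rho^{1/4}.
\]
For small $\epsilon$ the map $f=z+V$ is therefore injective, takes $\D$ into $\D$, and extends by the identity to $\partial\D$. So it is a diffeomorphism of $\D$ onto itself. It is bi-Lipschitz for the hyperbolic metric, hence from $\X$ to $\Y$, and $\dist(f(z),z)\le C\rho(z)^{1/4}$. Its graph is minimal. This proves Theorem~\ref{thm:non}. \qed

\begin{remark}
The numbers were suggested by Seip's theory of sampling and interpolation~\cite{Se}. The set $Z$ has density $3/2$. The two halves of Step~2 need this density to be greater than $5/4$ and less than $7/4$, respectively. A single metric of our type stays negatively curved as $t\to0$ only if its zero set has density at most $1$, by the Gauss--Bonnet formula. Two metrics can share the set $Z$ between them. This is why the construction has no counterpart for harmonic maps, where uniqueness holds.
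\end{remark}

Our example has a large pinching constant, and we do not know whether this is unavoidable.

\begin{question}
Is there $b>1$ such that quasisymmetric maps have unique minimal extensions whenever $-b^2\le K\le-1$ on $\X$ and $\Y$?
\end{question}

\end{document}
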